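# The multifractal formalism fails for typical self-similar measures with a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For exponentially separated self-similar measures on the line, the multifractal formalism is known on the whole increasing part of the spectrum, except on the interval of exponents created by a phase transition of the $L^q$-spectrum. We compute the spectrum on this interval for almost every member of any transversal family in $\mathbb R^d$. The formalism fails at every point of the interval, and the spectrum jumps at its right end. This applies to almost all translation vectors when the ratios are below $1/2$, and to biased Bernoulli convolutions in the transversality range. We also extend Falconer's almost sure formula for the $L^q$-spectrum from $1<q\le2$ to all $q>1$, for self-similar measures in any dimension and for dominated self-affine measures. Without domination this extension is false.

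## 1. Introduction

Let $\mu$ be a compactly supported probability measure on $\mathbb R^d$. Put
$$h(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad E(\alpha)=\Big\{x:\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\}.$$
The $L^q$-spectrum is the concave function
$$\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},$$
where the supremum is over families of disjoint closed balls centred in the support. Write $f^*(\alpha)=\inf_q(q\alpha-f(q))$. The *multifractal formalism* holds at $\alpha$ if $\dim_HE(\alpha)=\tau^*(\alpha)$.

Buczolich and Seuret [BS] asked whether the formalism is typical. Using the level sets of $h$, they proved that it holds for Baire-typical measures on $[0,1]^d$. We study the same question for the basic model of the theory, the self-similar measures $\mu=\sum_{i=1}^m p_i\,\varphi_i\mu$.

### Previous results

Let $r_i$ be the ratio of the similarity $\varphi_i$, and define
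$$\sum_ip_i^qr_i^{-T(q)}=1,\qquad \alpha_{\min}=\min_i\frac{\log p_i}{\log r_i}.$$

* Under strong separation, $\tau=T$ and the formalism holds (Cawley–Mauldin [CM]). With overlaps it can fail at exponents corresponding to $q<0$ (Hu–Lau [HL]).
* For $q>0$ it holds under the weak separation condition (Feng–Lau [FL]) and the asymptotically weak one (Feng [Fe2]), even where $\tau$ is not differentiable.
* For every self-similar measure it holds at $\tau'(q)$ whenever $q\ge1$ and this derivative exists (Feng [Fe1]).
* On the line, under exponential separation, $\tau(q)=\min\{q-1,T(q)\}$ for $q\ge1$ (Shmerkin [Sh]). Barral and Feng [BF2] settled the range $0<q\le1$.

As Barral and Feng point out [BF2, §1], these results leave one gap in the increasing part of the spectrum. If $\alpha_{\min}<1<T'(1)$, then $\tau$ has a corner at some $q_0>1$, and the exponents between $T'(q_0)$ and $1$ are not covered. For biased Bernoulli convolutions, Jordan, Shmerkin and Solomyak [JSS] proved the lower bound $\dim_HE(\alpha)\ge T^*(\alpha)$ there, for almost every parameter in the transversality range and almost every $\alpha$. To our knowledge, no self-similar measure was known to violate the formalism at an exponent corresponding to $q>0$.

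For self-affine measures with norms below $1/2$, Falconer [Fa1] found $\tau(q)$ for almost all translations when $1<q\le2$. He asked for the extension beyond this range and for the typical multifractal structure (see [BF1, §1]). The range $q\le2$ is the usual limit of the transversality method [CS]. For $d\ge2$ and $q>2$ there are results under additional hypotheses [BF1], with independent random perturbations at every step [Fa2], for homogeneous self-similar measures [CS], and for certain projections and convolutions [SU].

### New results

Let $U$ be a compact subset of a Euclidean space, with a finite Borel measure $\eta$. Let $\varphi_i^t(x)=A_i(t)x+a_i(t)$, for $i\in\Sigma=\{1,\dots,m\}$, be invertible affine contractions of $\mathbb R^d$ whose coefficients are Lipschitz in $t\in U$. Let $\pi_t:\Sigma^{\mathbb N}\to\mathbb R^d$ be the coding map. For a positive probability vector $p$, put $\mathbb P=p^{\mathbb N}$ and $\mu=\pi_t\mathbb P$. We usually omit $t$.

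For a finite word $w=w_1\dots w_n$, write $A_w=A_{w_1}\cdots A_{w_n}$, and define $\varphi_w,p_w,r_w$ in the same way. Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. We consider two settings.

**(S) Transversal self-similar families.** Each $\varphi_i^t$ is a similarity of ratio $r_i(t)$, and
$$\eta\{t:|\pi_t\omega-\pi_t\omega'|\le\rho\}\le C\rho^d\qquad\text{whenever }\omega_1\ne\omega'_1\text{ and }\rho>0.\tag{1}$$

**(A) Dominated self-affine families.** The $A_i$ are fixed, with $\|A_i\|<1/2$. For each $k<d$, the ratio $\sigma_{k+1}(A_w)/\sigma_k(A_w)$ decays exponentially in $|w|$, uniformly in $w$. The parameter $t=(a_1,\dots,a_m)$ ranges over a cube with Lebesgue measure.

Setting (S) includes arbitrary fixed orthogonal parts and ratios $r_i<1/2$, with the translations as parameters (see §2). It also includes the Bernoulli convolutions, given by $\{\lambda x,\lambda x+1\}$ with $\lambda\in[1/2,0.668]$ [SS].

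**Theorem 1.** *In setting (S), the following holds for $\eta$-almost every $t$ and every $p$.*

*(i) If $\alpha_{\min}\le\alpha\le T'(1)$ and $\alpha<d$, then $E(\alpha)\neq\emptyset$ and*
$$\dim_HE(\alpha)=\dim_PE(\alpha)=T^*(\alpha).$$

*(ii) Suppose $\alpha_{\min}<d<T'(1)$, and let $q_0>1$ solve $T(q_0)=d(q_0-1)$. For every $\alpha$ in the nonempty interval $(T'(q_0),d)$,*
$$\dim_HE(\alpha)=T^*(\alpha)\le\dim_H\{x:h(x)\le\alpha\}<\tau^*(\alpha).$$
*Moreover, $\lim_{\alpha\uparrow d}\dim_HE(\alpha)<d=\dim_HE(d)$.*

Thus the formalism fails on the whole interval, both for $E(\alpha)$ and for the level sets used in [BS].

For example, take four maps $x/3+a_i$ on the line and $p=(\frac12,\frac16,\frac16,\frac16)$. Then $q_0=2$. For almost every $(a_i)$, the formalism fails on $(\log_32+\frac14,\,1)$, and the spectrum jumps from $0.968\ldots$ to $1$ at $\alpha=1$. For rational $a_i$ the formalism holds for all $q>0$ by [FL], so the exceptional set is dense.

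Part (ii) also applies to the Bernoulli convolution for almost every $\lambda\in[1/2,0.668]$ and every bias $p$ with $p^p(1-p)^{1-p}<\lambda<p$. Such biases exist for each $\lambda>1/2$.

For $0\le s\le d$, let $\Phi^s(A)=\prod_i\sigma_i(A)^{c_i}$, where $c_i=\min\{1,(s-i+1)^+\}$. This is the singular value function. Define
$$s_q=\sup\Big\{s\in[0,d]:\ \sum_{w}p_w^q\,\Phi^s(A_w)^{1-q}<\infty\Big\},$$
where the sum is over all finite words.

**Theorem 2.** *In settings (S) and (A), for $\eta$-almost every $t$, every $p$ and every $q>1$,*
$$\tau(q)=(q-1)s_q.$$
*In setting (S) this reads $\tau(q)=\min\{d(q-1),T(q)\}$.*

At the end of §4 we show that domination cannot be dropped. We do not determine the exact dimension of $\{h\le\alpha\}$ in Theorem 1(ii), and we do not treat $q<0$.

### Method

Transversality says that a *fixed* word is exponentially unlikely to meet too many overlaps. Both theorems need control of *every* word, including words chosen after the parameter is known. Lemma 3 supplies this: for almost every parameter, no word contains many unlikely subwords at many different scales.

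The proof of that lemma is a compression argument, related in spirit to the complexity approach to projections in [LS]. For another multiscale use of transversality, see [Wu]. We use no inverse theorem from additive combinatorics.

## 2. Preliminaries

Write $[w]$ for the cylinder of $w$, $\omega|n$ for the prefix of length $n$, and $\theta$ for the shift. Prefixes and suffixes may be empty. Let $\mathcal D_r$ be a grid of cubes of diameter $r$. For $q>0$, the value $\tau(q)$ can be computed from the sums $\sum_{Q\in\mathcal D_r}\mu(Q)^q$.

Fix $0<\kappa<\gamma<1$ with $\kappa\le\sigma_d(A_i)\le\sigma_1(A_i)\le\gamma$ on $U$. In setting (A), take $\gamma$ so that also $\sigma_{k+1}(A_w)\le C\gamma^{|w|}\sigma_k(A_w)$. After rescaling, every $\varphi_i^t$ maps the closed unit ball $B$ into itself. Summing a geometric series gives
$$|\varphi^t_w(x)-\varphi_w^{t'}(x)|\le C|t-t'|\quad(x\in3B),\qquad|\pi_t\omega-\pi_{t'}\omega'|\le2\gamma^n+C|t-t'|\quad(\omega|n=\omega'|n).\tag{2}$$

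**Transversality.** Let $\Delta_t=\pi_t\omega-\pi_t\omega'$ with $\omega_1\neq\omega_1'$. In setting (S), every measurable $\rho:U\to[\rho_0,1]$ satisfies
$$\int\mathbf 1\{|\Delta_t|\le5\rho(t)\}\,\rho(t)^{-d}\,d\eta\le C(1+\log(1/\rho_0)).\tag{3}$$
To see this, split $U$ according to the dyadic size of $\rho(t)$ and apply (1).

In setting (A), the distribution of $\Delta_t$ has a uniformly bounded density. We recall the argument of [So]. With $i=\omega_1$, $j=\omega'_1$ and $g=\max_l\|A_l\|<1/2$, we have
$$\Delta_t=a_i-a_j+\sum_lE_la_l,\qquad \sum_l\|E_l\|\le \frac{2g}{1-g}.$$
One of $E_i,E_j$ has norm at most $g/(1-g)<1$, and we integrate first in the corresponding variable. Domination is not used, so this also proves (1) for similarities with ratios below $1/2$.

**Singular values.** Call a rank $k$ *relevant* if $k=d$ in setting (S), or if $1\le k\le d$ in setting (A). Let $P_k(w)$ be the orthogonal projection onto the span of the top $k$ eigenvectors of $A_w^{\mathsf T}A_w$. For relevant $k$ and long $w$ it is well defined, and
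$$|A_wx|\ge\sigma_k(A_w)|P_k(w)x|,\qquad\|P_k(vw)-P_k(w)\|\le C\gamma^{|w|}\ \text{ for all words }v.\tag{4}$$
The first inequality is clear, and the second is trivial for $k=d$. For $k<d$, let $x\in\ker P_k(w)$ be a unit vector and let $i\in\Sigma$. Then
$$\kappa\,\sigma_k(A_w)|P_k(iw)x|\le|A_{iw}x|\le\sigma_{k+1}(A_w).$$
So $\|P_k(iw)-P_k(w)\|\le C\gamma^{|w|}$, and summing these bounds proves (4).

We also have
$$\sigma_k(A_u)\sigma_k(A_v)\le C\sigma_k(A_{uv})\qquad(1\le k\le d).\tag{5}$$
This is trivial in (S). In (A), the theorem of Bochi and Gourmelon [BG, Theorem A] says that the uniform exponential gap at index $k$ gives a continuous dominated splitting of index $k$ for the matrix cocycle over the two-sided full shift. Hence $\Phi^k(A_w)$ is uniformly comparable to the Jacobian along the dominating bundle, which is multiplicative. Now (5) follows from $\sigma_k=\Phi^k/\Phi^{k-1}$.

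## 3. From a fixed word to every word

Call a family of sets $X_w\subset U$, indexed by finite words, *rare* if for some $c>0$ and all sufficiently long $w$,
$$\eta\{t:\operatorname{dist}(t,X_w)\le e^{-|w|}\}\le e^{-c|w|}.$$
The *$J$-adic subwords* of a word of length $J^i$ are the word itself, its $J$ consecutive pieces of length $J^{i-1}$, their pieces, and so on. They are counted by position.

**Lemma 3 (packing lemma).** *Let $(X_w)$ be rare. There is an integer $J\ge2$, and for almost every $t$ a number $H(t)<\infty$, with the following property. For every $i$ and every $w\in\Sigma^{J^i}$, the $J$-adic subwords $u$ of $w$ with $t\in X_u$ have total length at most $H(t)|w|$.*

The trivial bound is $(i+1)|w|$.

*Proof.* Partition $U$ by the largest dyadic cubes of diameter at most $e^{-J^i}$, and call this partition $\mathcal C_i$. The partitions are nested, and $\#\mathcal C_i\le e^{C_1J^i}$ with $C_1$ depending only on $U$. Choose $J\ge\max\{2,4C_1/c\}$.

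For $|w|=J^i$, let $X'_w$ be the union of the cells of $\mathcal C_i$ that meet $X_w$. Then $\eta(X_w')\le e^{-cJ^i}$ for large $i$. Let $S_t(w)$ be the total length of the $J$-adic subwords $u$ of $w$ with $t\in X'_u$. As a function of $t$, it is constant on the cells of $\mathcal C_i$. Put
$$W_i(t)=\sum_{|w|=J^i}e^{cS_t(w)/2}.$$

Each cell $V\in\mathcal C_{i-1}$ defines a probability measure on $\Sigma^{J^i}$ by
$$\nu_V(u_1\dots u_J)=W_{i-1}(t)^{-J}\prod_{j=1}^Je^{cS_t(u_j)/2}\qquad(|u_j|=J^{i-1},\ t\in V).$$
For $w=u_1\dots u_J$ we have $S_t(w)=\sum_jS_t(u_j)+J^i\mathbf 1_{X'_w}(t)$. Therefore
$$W_i(t)\le W_{i-1}(t)^J(1+Y_i(t)),\qquad\text{where }\ Y_i(t)=e^{cJ^i/2}\sum_{V\in\mathcal C_{i-1}}\nu_V\{w:t\in X'_w\}.$$
The last sum runs over all cells, so the measures in it do not depend on $t$. By Fubini's theorem, for large $i$,
$$\int Y_i\,d\eta\le e^{cJ^i/2+C_1J^{i-1}-cJ^i}\le e^{-cJ^i/4}.$$
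Thus $\sum_iY_i(t)<\infty$ almost everywhere. For such $t$ and every $w\in\Sigma^{J^i}$,
$$\frac{cS_t(w)}{2J^i}\le\frac{\log W_i(t)}{J^i}\le\log W_0(t)+\sum_{j\ge1}Y_j(t).\qquad\square$$

We apply the lemma to a weighted count of overlaps. For $0\le k\le d$, put
$$b_k(u)=\min_{u=u'u''}\frac{p_{u''}}{\Phi^k(A_{u''})}.$$
Then $b_k(u)\le1$ and $b_0(u)=p_u$. For an orthogonal projection $P$ of rank $k$, a point $y$ and $a\in\{2,3\}$, define
$$\Lambda^a_{t,\ell}(P,y)=\sum\{b_k(u):u\in\Sigma^\ell,\ Py\in P\varphi_u(aB)\}.$$

**Lemma 4.** *If the rank $k$ of $P$ is relevant and $\xi\in\Sigma^{\mathbb N}$, then*
$$\int\Lambda^3_{t,\ell}(P,\pi_t\xi)\,d\eta\le C(\ell+1)^2.$$

*Proof.* Write $u=u'u''$ and $\xi=u'\xi''$, where $u'$ is the longest common prefix. We claim that $u$ contributes at most $C(\ell+1)p_{u''}$ to the integral. This suffices, because there are $\ell+1$ choices of $u'$, and $\sum p_{u''}\le1$ for each.

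The claim is trivial if $u''$ is empty. Otherwise, put $\Delta_t=\pi_t\xi''-\pi_t(u''111\dots)$. If $u$ is counted, then $PA_{u'}\Delta_t\in PA_{u'}A_{u''}(4B)$.

In (S) this says $|\Delta_t|\le4r_{u''}(t)$. Since $b_d(u)\le p_{u''}r_{u''}^{-d}$, the claim follows from (3).

In (A) it says $P'\Delta_t\in P'A_{u''}(4B)$, where $P'$ is the orthogonal projection with the same kernel as $PA_{u'}$. This set does not depend on $t$, and its $k$-volume is at most $C\Phi^k(A_{u''})$. Since $\Delta_t$ is bounded and has bounded density, the event has measure at most $C\Phi^k(A_{u''})$. The claim follows from $b_k(u)\le p_{u''}/\Phi^k(A_{u''})$. $\square$

**Proposition 5.** *For almost every $t$, every $p$ and every $\varepsilon\in(0,1)$, there is $\delta>0$ such that the following holds for all large $N$.*

*The space $\Sigma^{\mathbb N}$ has a partition into Borel sets $\Omega$, called classes, whose number is bounded independently of $N$. Each class has a block length $L\in[\delta N,\varepsilon N]$ and an exceptional set $I\subset\{0,\dots,n-1\}$, where $n=\lceil N/L\rceil$ and $L\,\#I\le\varepsilon N$. Suppose that $0\le j<n$, $j\notin I$ and $jL\le|v|\le|v|+\ell\le(j+1)L$. Then for every relevant $k$ and every $Q\subset\mathbb R^d$,*
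$$\sum\big\{b_k(u):\ u\in\Sigma^\ell,\ \ \pi(\Omega\cap[vu])\cap Q\ne\emptyset,\ \ \operatorname{diam}Q\le\sigma_k(A_v)\sigma_d(A_u)\big\}\le e^{\varepsilon L}.\tag{6}$$

*Proof.* Changing each $p_i$ by a factor between $e^{-\varepsilon}$ and $e^{\varepsilon}$ changes $b_k(u)$ by a factor at most $e^{\varepsilon|u|}$. So it suffices to treat one rational $p$ and one rational $\varepsilon$, and to obtain $L\,\#I\le4\varepsilon N$.

*Step 1: a rare family.* Fix an integer $R$ with $\max\{\gamma^R,e^{-2R}\}<\kappa$, and let $L$ be large. Call a position $i\ge RL$ *$L$-bad* for $(t,\omega)$ if
$$\Lambda^2_{t,\ell}\big(P_k(\omega|i),\pi_t\theta^i\omega\big)>e^{\varepsilon L}$$
for some $\ell\le L$ and some relevant $k$. For a word $z=z^-z^+$ with $|z^\pm|=RL$, let $Y_z$ be the set of $t$ for which some $\omega$ has an $L$-bad position $i$ with $\omega_{i-RL+1}\dots\omega_{i+RL}=z$.

Suppose $t\in Y_z$, with witnesses $\omega,i,\ell,k$, and suppose $|t'-t|\le2e^{-2RL}$. Put $P=P_k(z^-)$ and $y'=\pi_{t'}(z^+111\dots)$. By (2) and (4), every $u$ counted in the sum above satisfies
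$$\operatorname{dist}\big(Py',P\varphi_u^{t'}(2B)\big)\le C(\gamma^{RL}+e^{-2RL})\le\kappa^L.$$
Hence $Py'\in P\varphi^{t'}_u(3B)$. The weights $b_k(u)$ at $t$ and $t'$ differ by a factor at most $2$. Thus $\Lambda^3_{t',\ell}(P,y')>e^{\varepsilon L}/2$.

Apply Lemma 4 and Markov's inequality, and sum over $\ell$ and $k$. The $e^{-2RL}$-neighbourhood of $Y_z$ then has measure at most $CL^3e^{-\varepsilon L}$.

Put $M=\lceil9R/\varepsilon\rceil$. For long $w$, let $X_w$ be the union of the $Y_z$ over all subwords $z$ of $w$, in any position, of length $2R\lfloor|w|/M\rfloor$. For short $w$, put $X_w=\emptyset$. There are at most $|w|$ such subwords, so $(X_w)$ is rare. Fix $t$ for which Lemma 3 holds, with constants $J$ and $H\ge1$. Call $w$ *bad* if $t\in X_w$.

*Step 2: choosing a scale.* Let $J^g$ be the largest power of $J$ not exceeding $\varepsilon N$. Given $\omega$, cover its first $2N$ letters by consecutive words of length $J^g$, of total length at most $3N$. Their bad $J$-adic subwords have total length at most $3HN$. So among the $\lceil H/\varepsilon\rceil$ largest lengths $J^g,J^{g-1},\dots$ there is one, say $L'$, at which the bad subwords have total length at most $3\varepsilon N$.

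Take the largest such $L'$ and put $L=\lfloor L'/M\rfloor$. Then $\delta N\le L\le\varepsilon N$, with $\delta>0$ independent of $N$ and $\omega$.

Let $I$ be the set of $j<n$ for which the interval $((j-R)L,(j+1+R)L]$ is not contained in a single non-bad $J$-adic subword of length $L'$. At most $(2R+1)\cdot3N/L'\le\varepsilon N/L$ of these intervals cross a multiple of $L'$, counting $0$. For the other $j\in I$, the block $(jL,(j+1)L]$ lies in a bad subword. Hence $L\,\#I\le4\varepsilon N$. If $j\notin I$, no position in $[jL,(j+1)L]$ is $L$-bad.

Define the classes by the value of $(L,I)$. There are boundedly many values.

*Step 3: proof of (6).* If the sum is nonempty, choose $\omega\in\Omega\cap[v]$ with $\pi\omega\in Q$. Put $y=\pi\theta^{|v|}\omega$ and $P=P_k(v)$. For each $u$ in the sum there is $y'\in\varphi_u(B)$ with $\varphi_v(y')\in Q$. By (4),
$$|P(y-y')|\le\operatorname{diam}Q/\sigma_k(A_v)\le\sigma_d(A_u).$$
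So $y'+P(y-y')\in\varphi_u(2B)$, which gives $Py\in P\varphi_u(2B)$. The sum is therefore at most $\Lambda^2_{t,\ell}(P,y)$. This is at most $e^{\varepsilon L}$, since the position $|v|$ is not $L$-bad. $\square$

**Conventions for using the proposition.** From now on $t$ satisfies Proposition 5. Given $\varepsilon$ and a small $r>0$, take $N=\lceil\log r/\log\gamma\rceil$, so that $e^{\varepsilon N}=r^{-O(\varepsilon)}$. Constants in $O(\varepsilon)$ never depend on $\varepsilon$, $\delta$ or $r$. We have $n\le2/\delta$ and $nL\le2N$. Thus the number of classes, and any factor $(CL)^{Cn}$, are at most $r^{-\varepsilon}$ for small $r$.

Cut the first $nL$ letters of a sequence into blocks $u_0,\dots,u_{n-1}$ of length $L$, and put $v_j=u_0\cdots u_{j-1}$. Given a class $\Omega$ and a set $Z$, call a word $w$ *admissible* if $\pi(\Omega\cap[w])$ meets $Z$. Prefixes of admissible words are admissible.

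Suppose $f\ge0$ satisfies $\sum\{f(v,u):u\in\Sigma^L,\ vu\text{ admissible}\}\le C_j$ for every $v\in\Sigma^{jL}$. Summing over the last block first gives
$$\sum_{u_0\cdots u_{n-1}\text{ admissible}}\ \prod_jf(v_j,u_j)\le\prod_jC_j.\tag{7}$$

## 4. Proof of Theorem 2

Fix $q>1$. For a block length $L$, define the following functions on $\Sigma^{\mathbb N}$:
$$k_j=\#\{i:\sigma_i(A_{v_j})\ge r\kappa^{-L}\},\qquad G_L=\prod_{j<n}\frac{p_{u_j}}{b_{k_j}(u_j)}.$$
Each $k_j$ is either $0$ or relevant.

Fix a class $\Omega$ and a cube $Q\in\mathcal D_r$. Apply (7) with $Z=Q$ and weights $b_{k_j}(u_j)$. We may take $C_j=m^L$ for $j\in I$, and $C_j=e^{\varepsilon L}$ for $j\notin I$. The latter follows from (6) if $k_j\ge1$, and from $b_0(u)=p_u$ if $k_j=0$. Therefore
$$\int_{\Omega\cap\pi^{-1}Q}G_L^{-1}\,d\mathbb P\le r^{-O(\varepsilon)}.$$

Hölder's inequality gives $\mathbb P(F)^q\le(\int_FG_L^{-1}d\mathbb P)^{q-1}\int_FG_L^{q-1}d\mathbb P$. Take $F=Y\cap\Omega\cap\pi^{-1}Q$, and sum over cubes and classes. For every Borel set $Y\subset\Sigma^{\mathbb N}$ we obtain
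$$\sum_{Q\in\mathcal D_r}\mathbb P(Y\cap\pi^{-1}Q)^q\le r^{-O(\varepsilon)}\max_{\delta N\le L\le\varepsilon N}\int_YG_L^{q-1}\,d\mathbb P.\tag{8}$$

Next we show that, for $0\le s\le d$,
$$G_L\le r^{s-O(\varepsilon)}\prod_{j<n}\ \max_{u'\text{ prefix of }u_j}\frac{p_{u'}}{\Phi^s(A_{u'})}.\tag{9}$$
By (5) and the monotonicity of $\Phi^s$ in $s$,
$$\frac{p_u}{b_k(u)}=\max_{u=u'u''}p_{u'}\Phi^k(A_{u''})\le C\,\Phi^{\min(s,k)}(A_u)\max_{u'}\frac{p_{u'}}{\Phi^s(A_{u'})}.$$
For each $i$, the indices $j<n$ with $k_j\ge i$ form an initial segment $\{j<j_i\}$, and $\sigma_i(A_{v_{j_i}})<r\kappa^{-L}$. When $j_i=n$, this inequality holds because $\gamma^N\le r$. Using (5) again,
$$\prod_j\Phi^{\min(s,k_j)}(A_{u_j})=\prod_i\prod_{j<j_i}\sigma_i(A_{u_j})^{c_i}\le C^n(r\kappa^{-L})^s.$$
This proves (9).

Now let $s<s_q$, and take $Y=\Sigma^{\mathbb N}$. Raise (9) to the power $q-1$, bound each maximum by a sum, and use the independence of the blocks. Then (8) gives
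$$\sum_{Q\in\mathcal D_r}\mu(Q)^q\le r^{s(q-1)-O(\varepsilon)}\Big(\sum_wp_w^q\,\Phi^s(A_w)^{1-q}\Big)^{2/\delta}.$$
The series converges. Letting $r\to0$, then $\varepsilon\to0$, then $s\uparrow s_q$, we get $\tau(q)\ge(q-1)s_q$.

The reverse inequality holds for every $t$ [Fa1]. We recall why. Jensen's inequality gives $\tau(q)\le d(q-1)$. Suppose $0<s<\tau(q)/(q-1)$, and put $k=\lceil s\rceil$. Let $\mathcal W_j$ be the set of words at which $\sigma_k(A_w)\le\gamma^j$ holds for the first time. For $w\in\mathcal W_j$, the set $\varphi_w(B)$ meets at most $C\Phi^s(A_w)\gamma^{-js}$ cubes of $\mathcal D_{\gamma^j}$. Since $\mu=\sum_{w\in\mathcal W_j}p_w\varphi_w\mu$, Jensen's inequality gives
$$\sum_{Q\in\mathcal D_{\gamma^j}}\mu(Q)^q\ge c\,\gamma^{js(q-1)}\sum_{w\in\mathcal W_j}p_w^q\,\Phi^s(A_w)^{1-q}.$$
So the sums over $\mathcal W_j$ decay exponentially in $j$. Every word belongs to some $\mathcal W_j$, and hence $s\le s_q$. $\square$

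**Domination cannot be dropped.** Take $p$ uniform and
$$A_1=A_2=\tfrac15\mathrm{Id},\qquad A_3,A_4=\tfrac15\begin{pmatrix}1&\pm1\\0&1/2\end{pmatrix}.$$
Every product has the form
$$A_w=5^{-|w|}\begin{pmatrix}1&x_w\\0&2^{-j}\end{pmatrix}\qquad\text{with }j\ge0,\ |x_w|<2.$$
So $s_q=s:=\log4/\log5$ for all $q>1$. The numbers $x_v$ with $v\in\{3,4\}^n$ are $2^{1-n}$-dense in $[-2,2]$.

Suppose $a_1-a_2=(y_1,y_2)$ with $|y_1|<2|y_2|$. Then some $v\in\{3,4\}^n$ has $|A_v(a_1-a_2)|\le C10^{-n}$. The set $\pi(\{1,2\}^{\mathbb N})$ lies on a segment parallel to $a_1-a_2$. With $\ell=\lceil n\log2/\log5\rceil$, all cylinders $[vu]$ with $u\in\{1,2\}^\ell$ therefore project into one ball of radius $C10^{-n}$.

Their total mass is $4^{-n}2^{-\ell}\asymp2^\ell(10^{-n})^s$. Hence $\tau(q)\le qs'$ for some fixed $s'<s$. For large $q$, the formula of Theorem 2 fails on this open set of translations.

## 5. The upper bound in Theorem 1(i)

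From now on we are in setting (S). We first show that a set which is thin between every pair of scales carries little mass.

**Lemma 6.** *Let $s,\beta\in(0,d]$ satisfy $s\ge q\beta-T(q)$ for some $q\ge1$, and let $\beta'<\beta$. There is $\zeta>0$ such that the following holds for all small $r$. Let $Z$ be a Borel set. Suppose that for all $x$ and all $r\le\rho'\le\rho\le1$, the set $Z\cap B(x,\rho)$ is covered by at most $r^{-\zeta}(\rho/\rho')^s$ sets of diameter at most $\rho'$. Then $\mu(Z)\le r^{\beta'-s}$.*

*Proof.* Take $\varepsilon$ small and $\zeta=\varepsilon\delta$. Fix a class $\Omega$. Put $f(u)=p_ur_u^{s-\beta}$, which is multiplicative under concatenation.

Call a word $u$ *simple* if $b_d(u)=\min\{1,p_ur_u^{-d}\}$. Every word is a product $u'u''$ of two simple words. Indeed, let $u''$ be a suffix minimizing $p_{u''}r_{u''}^{-d}$. Then $b_d(u'')=p_{u''}r_{u''}^{-d}\le1$. Every suffix $z$ of $u'$ has $p_zr_z^{-d}\ge1$, so $u'$ is simple too.

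Call the block $j$ *active* if $r_{v_j}\ge r\kappa^{-L}$. Let $j\notin I$ be active, let $v$ extend $v_j$, and suppose $|v|+\ell\le(j+1)L$. We claim that
$$\sum\{f(u):u\in\Sigma^\ell\text{ simple},\ vu\text{ admissible}\}\le K_0:=1+(L+1)^mr^{-\zeta}e^{\varepsilon L}.\tag{10}$$

If $p_u>r_u^\beta$, then $f(u)\le p_u^qr_u^{s-q\beta}\le p_u^qr_u^{-T(q)}$. These words contribute at most $1$.

If $p_u\le r_u^\beta$, then $p_ur_u^{-\beta}\le\min\{1,p_ur_u^{-d}\}$, so $f(u)\le b_d(u)r_u^s$. The ratio $r_u$ takes at most $(L+1)^m$ values. Fix one value $\rho$. Since $r_v\rho\ge r$, we can cover $Z\cap\varphi_v(B)$ by at most $r^{-\zeta}\rho^{-s}$ sets of diameter at most $r_v\rho$. Applying (6) to each of them, the words with $r_u=\rho$ contribute at most $r^{-\zeta}e^{\varepsilon L}$. This proves (10).

Now apply (7), with weight $f(u_j)$ on active blocks and $p_{u_j}$ on the others. For $j\in I$ we may take $C_j=\kappa^{-dL}$. For $j\notin I$, splitting the block into two simple words shows that we may take $C_j=(L+1)K_0^2$. Since $\zeta n\le2\varepsilon$, we have $\prod_jC_j\le r^{-O(\varepsilon)}$.

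The active blocks of a word $w\in\Sigma^{nL}$ form a prefix $v$ with $r\le r_v<r\kappa^{-L}$. The product of the weights along $w$ is $p_wr_v^{s-\beta}$. Therefore $\mathbb P(\Omega\cap\pi^{-1}Z)\le r^{\beta-s-O(\varepsilon)}$. Summing over the classes proves the lemma. $\square$

Let $\alpha$ be as in Theorem 1(i). Then $0\le T^*(\alpha)\le\alpha<d$. Since $\alpha\le T'(1)$, the infimum defining $T^*(\alpha)$ may be taken over $q\ge1$.

Fix $s\in(T^*(\alpha),d)$. Choose $q\ge1$ and $\alpha<\beta'<\beta<d$ with $s\ge q\beta-T(q)$. Take $\zeta$ from Lemma 6, and fix an integer $K>\max\{1,3d/\zeta\}$.

Let $G\ge1$ be an integer, and choose $\epsilon>0$ with $2\epsilon K^G<\beta'-\alpha$. The set $E(\alpha)$ is covered by the countably many sets
$$F=\{x:\ C_0^{-1}\rho^{\alpha+\epsilon}\le\mu(B(x,\rho))\le C_0\rho^{\alpha-\epsilon}\ \text{ for all }0<\rho\le1\},\qquad C_0\in\mathbb N.$$
We will show that each of them satisfies
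$$\overline{\dim}_BF\le s+d(1-1/K)^G.\tag{11}$$
Letting $G\to\infty$ and then $s\downarrow T^*(\alpha)$ will give $\dim_PE(\alpha)\le T^*(\alpha)$.

Let $\ell_0$ be a large integer. For $0\le g<G$, put $\ell=K^g\ell_0$ and $M=\lceil2^{s\ell}\rceil$. Let $D$ be a dyadic cube of generation $i\ge0$, where $i+K\ell\le K^G\ell_0$. The subcubes of $D$ of generations $i,i+\ell,\dots,i+K\ell$ that meet $F$ form a tree of depth $K$.

**Claim.** *This tree contains no complete $M$-ary subtree of depth $K$.*

Suppose it does. Put $R=2^{-i}$ and $r=2^{-K\ell}$. Choose a point of $F$ in each of the $M^K$ leaves of the subtree, and let $Z$ be the union of the balls of radius $Rr$ about these points. The balls have bounded overlap, so
$$\mu(Z)\ge c\,r^{-s}(Rr)^{\alpha+\epsilon}.\tag{12}$$

Write $\mu=\sum_vp_v\varphi_v\mu$, summing over the words at which $r_v\le R$ holds for the first time. The sets $\varphi_v(B)$ that meet $Z$ lie in one ball of radius $CR$ centred in $F$. So their weights $p_v$ sum to at most $CR^{\alpha-\epsilon}$.

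We check that each $\varphi_v^{-1}Z$ satisfies the hypothesis of Lemma 6. Given $r\le\rho'\le\rho\le1$, put
$$j_1=\lfloor\ell^{-1}\log_2(1/\rho)\rfloor,\qquad j_2=\lceil\ell^{-1}\log_2(1/\rho')\rceil\le K.$$
A ball of radius $r_v\rho$ is within distance $Rr$ of only $O(1)$ cubes at depth $j_1$. These cubes have $O(M^{j_2-j_1})$ descendants at depth $j_2$ in the subtree. The part of $Z$ belonging to one such descendant is covered by $O(1)$ sets of diameter $r_v\rho'$. The number of sets needed is thus at most
$$C2^K2^{2s\ell}(\rho/\rho')^s\le r^{-\zeta}(\rho/\rho')^s,$$
since $r^{-\zeta}\ge2^{3d\ell}$ and $\ell$ is large.

Lemma 6 now gives $\mu(Z)\le CR^{\alpha-\epsilon}r^{\beta'-s}$. Comparing this with (12),
$$2^{(\beta'-\alpha)\ell_0}\le r^{\alpha-\beta'}\le C(Rr)^{-2\epsilon}\le C2^{2\epsilon K^G\ell_0}.$$
This is false for large $\ell_0$, which proves the claim.

We use a standard counting fact. If a tree of depth $K$ has at most $a$ children per vertex and no complete $M$-ary subtree of depth $K$, then it has at most $KMa^{K-1}$ vertices at depth $K$. Indeed, fewer than $M$ children of the root carry complete subtrees of depth $K-1$, and they contribute at most $Ma^{K-1}$. By induction, the other children contribute at most $(K-1)Ma^{K-1}$.

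For $0\le g\le G$, let $N_g$ be the largest number of cubes of generation $i+K^g\ell_0$ that meet $F$ and lie in one cube of generation $i$, over all $0\le i\le(K^G-K^g)\ell_0$. The claim gives
$$N_{g+1}\le K\lceil2^{sK^g\ell_0}\rceil N_g^{K-1}.$$
Put $e_g=\limsup_{\ell_0\to\infty}(\log_2N_g)/(K^g\ell_0)$. Then $e_0\le d$ and $e_{g+1}\le s/K+(1-1/K)e_g$. Since $\overline{\dim}_BF\le e_G$, this proves (11). $\square$

## 6. The lower bound in Theorem 1(i)

We use a first-moment argument of the kind in [JSS], made uniform over all weights and exponents. For $0<r<1$, define
$$\Gamma(\omega,r)=\max\{p_v(r/r_v)^d:\ v\text{ a prefix of }\omega,\ r_v\ge r\},\qquad\Theta(\omega,r)=\frac{\mu(B(\pi\omega,r))}{\Gamma(\omega,r)}.$$

**Lemma 7.** *For almost every $t$, the following holds for every $p$, every probability vector $\hat p$ (zero entries allowed), every $n_0\in\mathbb N$ and every $\varepsilon>0$. If $r=2^{-j}$ is small enough, then*
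$$\int\Theta(\omega,r)\,d\nu(\omega)\le r^{-\varepsilon}$$
*for every product measure $\nu$ on $\Sigma^{\mathbb N}$ whose factors are $p$ or $\hat p$ and switch at most $n_0$ times.*

*Proof.* Let $N=\lceil\log r/\log\gamma\rceil$. Then $\Gamma(\omega,r)$ depends only on $w=\omega|N$, and $\Theta(\omega,r)$ is at most
$$\Theta'(w)=\Gamma(w,r)^{-1}\sum\{p_z:\ z\in\Sigma^N,\ |\pi(z11\dots)-\pi(w11\dots)|\le5r\}.$$

Let $v_*$ be the shortest prefix of $w$ with $r_{v_*}\le r$. The words $z$ beginning with $v_*$ contribute at most $p_{v_*}/\Gamma(w,r)\le\kappa^{-d}$.

For any other $z$, write $z=vz'$ and $w=vw'$, where $v$ is the longest common prefix. Then $\rho=r/r_v\in[r,1]$ and $\Gamma(w,r)\ge p_v\rho^d$. So $z$ contributes at most
$$p_{z'}\,\rho^{-d}\,\mathbf 1\{|\pi(z'11\dots)-\pi(w'11\dots)|\le5\rho\}.$$
Integrate using (3), and sum over $v$ and $z'$. This gives $\int\Theta'(w)\,d\eta\le CN^2$ for each $w$.

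The measures $\nu$ have at most $2(N+1)^{n_0}$ different marginals on $\Sigma^N$. For positive rational $p$ and $\hat p$, Markov's inequality and the Borel–Cantelli lemma therefore give the conclusion, with $\Theta'$ in place of $\Theta$.

In general, choose positive rational probability vectors $p'$ and $\hat p'$ with $e^{-\varepsilon}\le p_i/p_i'\le e^\varepsilon$ and $\hat p_i\le e^\varepsilon\hat p'_i$. Passing from these to $p$ and $\hat p$ increases $\int\Theta'\,d\nu$ by a factor at most $e^{3\varepsilon N}=r^{-O(\varepsilon)}$. Since $\varepsilon$ is arbitrary, the lemma follows. $\square$

From now on $t$ also satisfies Lemma 7. Let $\alpha$ be as in Theorem 1(i). There is a probability vector $\hat p$ with
$$\frac{\sum\hat p_i\log p_i}{\sum\hat p_i\log r_i}=\alpha,\qquad\frac{\sum\hat p_i\log\hat p_i}{\sum\hat p_i\log r_i}=T^*(\alpha).$$
For $\alpha=T'(q)$, take $\hat p_i=p_i^qr_i^{-T(q)}$. For $\alpha=\alpha_{\min}$, take a limit of these vectors as $q\to\infty$.

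Let $\nu=\hat p^{\mathbb N}$. By the law of large numbers, the prefixes $v$ of $\nu$-almost every $\omega$ satisfy
$$p_v=r_v^{\alpha+o(1)},\qquad\hat p_v=r_v^{T^*(\alpha)+o(1)}.\tag{13}$$
Since $\alpha<d$, this gives $\Gamma(\omega,r)\le r^{\alpha-o(1)}$. Lemma 7 and the Borel–Cantelli lemma then give $\mu(B(\pi\omega,r))\le r^{\alpha-o(1)}$ for $\nu$-almost every $\omega$. We also have $\mu(B(\pi\omega,2r_v))\ge p_v$. Hence $\pi\omega\in E(\alpha)$ for $\nu$-almost every $\omega$.

By Egorov's theorem, (13) is uniform on a set $Y$ with $\nu(Y)>0$. Let $x\in E(\alpha)$. Consider the words $v$ at which $r_v\le r$ holds for the first time and whose cylinders meet $Y\cap\pi^{-1}B(x,r)$. Summing over them,
$$\nu(Y\cap\pi^{-1}B(x,r))\le\sum\hat p_v\le r^{T^*(\alpha)-\alpha-o(1)}\sum p_v\le r^{T^*(\alpha)-\alpha-o(1)}\mu(B(x,3r))=r^{T^*(\alpha)-o(1)}.$$
The nonzero measure $\pi(\nu|_Y)$ is carried by $E(\alpha)$, and its lower local dimension is at least $T^*(\alpha)$ at every point of that set. Thus $\dim_HE(\alpha)\ge T^*(\alpha)$. Together with §5, this proves Theorem 1(i). $\square$

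## 7. Proof of Theorem 1(ii)

The function $T(q)-d(q-1)$ is strictly concave. It vanishes at $q=1$ with positive derivative, and it tends to $-\infty$ as $q\to\infty$. So $q_0$ exists and is unique, and $\alpha_{\min}<T'(q_0)<d$.

By Theorem 2, the left and right derivatives of $\tau$ at $q_0$ are $d$ and $T'(q_0)$. For $\alpha\in(T'(q_0),d)$, concavity gives
$$\tau^*(\alpha)=q_0\alpha-d(q_0-1)=q_0\alpha-T(q_0)>T^*(\alpha)\ge0.$$
The inequality is strict because $\alpha\ne T'(q_0)$. With part (i), this already shows that the formalism fails for $E(\alpha)$.

**The set $\{h\le\alpha\}$.** By continuity of $T^*$, choose $\beta\in(\alpha,d)$ with $T^*(\beta)<\tau^*(\alpha)$. Then choose $q\ge1$ and $s$ with $q\beta-T(q)<s<\tau^*(\alpha)$.

Let $Z$ be the set of points that lie in $\varphi_v(3B)$ for infinitely many words $v$ with $p_v\ge r_v^\beta$. Summing over these words,
$$\sum r_v^s\le\sum p_v^qr_v^{s-q\beta}<\infty.$$
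So $\dim_HZ\le s$.

Fix $\varepsilon>0$. For $r=2^{-j}$, put
$$Y_r=\{\omega:\Theta(\omega,r)\ge r^{\alpha-\beta+2\varepsilon}\},\qquad\mathcal G_r=\{Q\in\mathcal D_r:\ \mu(Q)\ge r^{\alpha+\varepsilon},\ \pi^{-1}Q\subset Y_r\}.$$

Let $x\notin Z$ with $h(x)\le\alpha$. For infinitely many $r=2^{-j}$, some $Q\in\mathcal D_r$ meeting $B(x,r)$ has $\mu(Q)\ge r^{\alpha+\varepsilon}$. Suppose $\pi\omega\in Q$, and let $v$ be a prefix of $\omega$ with $r_v\ge r$. Then $x\in\varphi_v(3B)$. Since $x\notin Z$, we have $p_v\le C_xr_v^\beta$, where $C_x$ does not depend on $v$.

It follows that $\Gamma(\omega,r)\le C_xr^\beta$, while $\mu(B(\pi\omega,r))\ge\mu(Q)$. So $Q\in\mathcal G_r$ once $r$ is small. Thus $x$ lies within distance $r$ of a cube of $\mathcal G_r$ for infinitely many $r=2^{-j}$.

To count $\mathcal G_r$, apply (8) and (9) with moment $q_0$ and with the exponent in (9) equal to $d$. The numbers $\hat p_i=p_i(p_ir_i^{-d})^{q_0-1}$ form a probability vector. Bounding each maximum by a sum gives
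$$G_L^{q_0-1}\,d\mathbb P\le r^{d(q_0-1)-O(\varepsilon)}\sum_\nu d\nu.$$
Here $\nu$ ranges over the $(L+1)^n$ product measures that use $\hat p$ on an initial segment of each block and $p$ elsewhere. Each switches at most $2n\le4/\delta$ times. Lemma 7 and Markov's inequality give $\nu(Y_r)\le r^{\beta-\alpha-3\varepsilon}$. So (8) with $Y=Y_r$ yields
$$\#\mathcal G_r\le r^{-q_0\alpha+d(q_0-1)+\beta-\alpha-O(\varepsilon)}=r^{-\tau^*(\alpha)+\beta-\alpha-O(\varepsilon)}.$$
Cover by the $r$-neighbourhoods of these cubes and let $\varepsilon\to0$. We obtain
$$\dim_H\{h\le\alpha\}\le\max\{s,\ \tau^*(\alpha)-(\beta-\alpha)\}<\tau^*(\alpha).$$

**The jump at $d$.** Since $\tau(q_0)=d(q_0-1)$, the cubes of $\mathcal D_r$ with mass above $r^{d-\varepsilon}$ have total mass at most $r^{\varepsilon(q_0-1)-o(1)}$. By the Borel–Cantelli lemma, the lower local dimension of $\mu$ is at least $d$ almost everywhere. Here we use the standard fact that dyadic cubes and balls give the same local dimensions almost everywhere.

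The upper local dimension of any measure on $\mathbb R^d$ is at most $d$ almost everywhere. Hence $\mu(E(d))=1$ and $\dim_HE(d)=d$.

Finally, for any $q\in(1,q_0)$, part (i) gives
$$\lim_{\alpha\uparrow d}\dim_HE(\alpha)=T^*(d)\le qd-T(q)<d.\qquad\square$$
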